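\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{enumerate}

\title[Representation spaces for nilpotent groups]{Representation spaces for nilpotent groups and arbitrary compact Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fd}{\mathfrak{d}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Lie}{Lie}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
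\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem*{theoremC}{Theorem C}
\newtheorem*{theoremD}{Theorem D}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\begin{abstract}
Let $\Gamma$ be a finitely generated nilpotent group and $G$ a compact Lie group. We classify the connected components of $\Hom(\Gamma,G)$ and determine the rational cohomology and the moduli space of each one. We characterize the finitely generated groups for which the same description is valid. It can fail for virtually nilpotent groups, and we give a substitute, valid up to equivariant homotopy, for all finitely generated groups without non--abelian free subgroups.
\end{abstract}

\maketitle

\section{Introduction}

For a finitely generated group $\Gamma$ and a compact Lie group $G$, the homomorphisms $\Gamma\to G$ form a compact real algebraic set $\Hom(\Gamma,G)$. Its quotient $\Rep(\Gamma,G)$ by conjugation is the moduli space of flat $G$--bundles over any manifold with fundamental group $\Gamma$. When $\Gamma$ is a central extension $1\to\bZ^r\to\Gamma\to\bZ^n\to1$ and $G=U(m)$, Adem and Cheng \cite{AC} counted the components of these spaces, found a rational homology model for each component, and showed that its moduli space is a product of symmetric products of tori. Our aim is to remove the restrictions on both groups. We treat nilpotent groups of any class, with or without torsion, and all compact Lie groups, connected or not. We then find the exact range of groups $\Gamma$ in which the answer has this form.

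We write $K^\circ$ for the identity component of a Lie group $K$, and $g\cdot\rho$ for the conjugate $g\rho g^{-1}$ of a homomorphism. Let $A\cong\bZ^b$ be the quotient of $H_1(\Gamma;\bZ)$ by its torsion subgroup. Given $\rho:\Gamma\to G$, choose a maximal torus $S$ of the centralizer $Z(\rho)$ of $\rho(\Gamma)$. The pointwise products $\rho\chi$ with $\chi\in\Hom(A,S)$ are again homomorphisms, and they form a space $T\cong S^b$. Put
\[
X(\rho)=G^\circ\cdot T,\qquad W=\{g\in G^\circ : gSg^{-1}=S,\ g\cdot T=T\}/S .
\]

\begin{theoremA}
Let $\Gamma$ be a finitely generated nilpotent group and $G$ a compact Lie group. For every $\rho\in\Hom(\Gamma,G)$, the connected component containing $\rho$ is $X(\rho)$. The group $W$ is finite, and the conjugation map $\phi:(G^\circ/S)\times_WT\to X(\rho)$ induces
\[
H^*(X(\rho);\bQ)\cong H^*(G^\circ/S\times T;\bQ)^W
\quad\text{and}\quad X(\rho)/G^\circ\cong T/W .
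\]
The map $\phi$ is a mod $p$ homology equivalence if and only if $p$ is prime to the order of the Weyl group of $Z(\rho')^\circ$ for every $\rho'\in T$.
\end{theoremA}

For unitary groups everything can be made explicit. A \emph{twist class} is an orbit of $\hat A=\Hom(A,\bS^1)$, acting by tensor product on the isomorphism classes of finite dimensional irreducible unitary representations of $\Gamma$. Let $a_d$ be the number of twist classes of dimension $d$.

\begin{theoremB}
Let $\Gamma$ be a finitely generated nilpotent group. Then
\[
\sum_{m\ge0}|\pi_0\Hom(\Gamma,U(m))|\,x^m=\prod_{d\ge1}\frac1{(1-x^d)^{a_d}} .
\]
A component $X$ consists of the representations having prescribed numbers $l_1,\dots,l_s$ of irreducible summands in distinct twist classes $\tau_1,\dots,\tau_s$, and no other summands. If $l=\sum l_j$, then
\[
H^*(X;\bQ)\cong H^*(U(m)/\bT^l\times(\bT^b)^l;\bQ)^{\prod\Sigma_{l_j}},\qquad
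X/U(m)\cong\prod_{j=1}^s(\bT^b)^{l_j}/\Sigma_{l_j},
\]
where $\bT^l\subset U(m)$ acts by a scalar on each summand. The map $\phi$ is a mod $p$ homology equivalence if and only if $p>\max l_j$.
\end{theoremB}

\noindent For instance, for the class three group $\bZ^3\rtimes\bZ$ of Example \ref{ex:filiform} the numbers of components for $m=1,\dots,7$ are $1,3,7,15,31,63,123$. Generating functions for $O(m)$ and $Sp(m)$ are given in Proposition \ref{prop:OSp}.

Next we ask how far the hypothesis on $\Gamma$ can be weakened. Call $\Gamma$ \emph{twist--finite} if every $a_d$ is finite. Let $\Irr_d\subset\Hom(\Gamma,U(d))$ be the subspace of irreducible representations and $i_d$ its number of components.

\begin{theoremC}
For a finitely generated group $\Gamma$ the following are equivalent, and they imply all the conclusions of Theorems A and B.
\begin{enumerate}[(i)]
\item $\Gamma$ is twist--finite.
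\item For every compact Lie group $G$, the components of $\Hom(\Gamma,G)$ are the sets $X(\rho)$.
\item $\sum_m|\pi_0\Hom(\Gamma,U(m))|\,x^m=\prod_d(1-x^d)^{-i_d}$.
\item $\Irr_d$ is closed in $\Hom(\Gamma,U(d))$ for every $d$.
\end{enumerate}
If $\Gamma$ has no non--abelian free subgroup, they are also equivalent to:
\begin{enumerate}
\item[(v)] Every subgroup of finite index has the same first Betti number as $\Gamma$.
\end{enumerate}
\end{theoremC}

Thus the theorems apply to the Baumslag--Solitar groups $BS(1,n)$ with $n\ge2$ and to the groups $\bZ^n\rtimes\bZ$ with hyperbolic monodromy, but not to the Klein bottle group. Our last result covers the remaining virtually nilpotent groups, and indeed all finitely generated amenable groups. The answer is less compact, but it determines the integral homotopy type.

\begin{theoremD}
Let $\Gamma$ be a finitely generated group with no non--abelian free subgroup and $G$ a compact Lie group. There is a normal subgroup $L\subset\Gamma$ of finite index which every homomorphism $\Gamma\to G$ maps into a torus. Let $Y_p$ be the space of pairs $(D_0\subsetneq\dots\subsetneq D_p,\rho)$ in which each $D_i$ is an intersection of maximal tori, $\rho(\Gamma)$ normalizes each $D_i$, and $\rho(L)\subset D_0$. Then $Y_p$ is a finite disjoint union of torus bundles over homogeneous spaces of $G$, and the projection $|Y_\bullet|\to\Hom(\Gamma,G)$ is a $G$--homotopy equivalence. Moreover
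\[
H^k_G(\Hom(\Gamma,G);\bR)\cong\bigoplus_{p+q=k}H^p\bigl(H^q_G(Y_\bullet;\bR)\bigr),
\]
and $H^*_G(Y_p;\bR)$ is a finite sum of the rings of invariants \eqref{eq:A}.
\end{theoremD}

For general $G$, earlier work on nilpotent groups describes the component of the trivial homomorphism. Bergeron and Silberman \cite{BS} reduced it to the case $\Gamma=\bZ^b$, where its cohomology is due to Baird \cite{Ba}. The Hodge theoretic results of \cite{FLS} and \cite{BFG} for general $G$ also concern this component. Besides \cite{AC}, the other components have been described for nilpotent groups and $G=SU(2)$ in \cite{AV}, and for $\Gamma=\bZ^n$ and certain quotients of products of special unitary groups in \cite{ACG} and \cite{AC2}.

Several of our ingredients come from the literature. Twist classes and their finiteness for nilpotent groups are due to Lubotzky and Magid \cite{LM}. The count and the moduli spaces in Theorem B follow quickly from their theorem, and the main step in Theorem A is the passage from $U(m)$ to an arbitrary $G$. The use of a maximal torus of the centralizer to describe moduli of commuting tuples is due to Borel, Friedman and Morgan \cite{BFM} and to Kac and Smilga \cite{KS}; similar quotients of tori occur for Weil groups in \cite{DHKM}. The argument with acyclic fibers is Baird's \cite{Ba}. Gritschacher and Hone \cite{GH} applied Smith theory to find the torsion primes of the identity component of $\Hom(\bZ^n,G)$, and a homotopy decomposition of that component appears in \cite{KT}. The poset of intersections of maximal tori was used by Adem and G\'omez \cite{AG} for the classifying space for commutativity.

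In \S2 we collect background and prove a criterion for twist--finiteness. In \S3 we study the spaces $X(\rho)$ for an arbitrary finitely generated group. Theorems A, B and C are proved in \S4, and Theorem D in \S5.

\section{Preliminaries and background}

Throughout, $\Gamma$ is finitely generated and $N$ is the kernel of $\Gamma\to A$. We regard $\hat A\cong\bT^b$ as the identity component of $\Hom(\Gamma,\bS^1)$, in which it is open. Representations are unitary and finite dimensional. The spaces $\Hom(\Gamma,G)$ and $\Irr_d$ are semialgebraic, so they have finitely many components, and these are path connected. The compact spaces considered in \S3 are semialgebraic as well, so their \v Cech and singular cohomology agree.

We will use three standard facts about compact Lie groups.
\begin{enumerate}[(a)]
\item If $K$ is connected with maximal torus $S$, and the characteristic of the field $\bF$ does not divide $|N_K(S)/S|$, then $K/N_K(S)$ is $\bF$--acyclic (see \cite{Ba}). Indeed its cohomology injects into $H^*(K/S;\bF)$, which lies in even degrees, and its Euler characteristic is $1$.
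\item If $H^\circ$ is a torus, then $H=H^\circ E$ for a finite subgroup $E$. Indeed the extension class is killed by $n=|H/H^\circ|$, so it comes from the $n$--torsion subgroup of $H^\circ$.
\item Every closed subgroup of $U(m)$ is the stabilizer of a vector in some representation of $U(m)$ \cite[Chapter 0, \S5]{Br}.
\end{enumerate}

\begin{lemma}\label{lem:twist}
Irreducible representations $V,V'$ of $\Gamma$ lie in the same twist class if and only if $\Hom_N(V,V')\neq0$. Hence $\Gamma$ is twist--finite if and only if, for each $d$, its representations of dimension $d$ have finitely many restrictions to $N$ up to isomorphism.
\end{lemma}
\begin{proof}
Twisting does not change the restriction to $N$. Conversely, the abelian group $A$ acts on $\Hom_N(V,V')$. An eigenvector with character $\chi$ is a non--zero $\Gamma$--map $V\otimes\chi\to V'$, hence an isomorphism. The last assertion follows by decomposing into irreducibles.
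\end{proof}

\begin{lemma}\label{lem:jordan}
Suppose that $\Gamma$ has no non--abelian free subgroup. For each $d$ there is a normal subgroup $\Gamma'$ of finite index such that $\rho(\Gamma')$ is abelian for all $\rho:\Gamma\to U(d)$.
\end{lemma}
\begin{proof}
A free subgroup of $\rho(\Gamma)$ lifts to $\Gamma$. By the Tits alternative \cite{Ti}, $\rho(\Gamma)$ is therefore virtually solvable. So its closure $H$ has a torus as identity component, and $H=H^\circ E$ with $E$ finite. The group $E$ permutes the weight spaces of $H^\circ$ in $\bC^d$, so a subgroup of index at most $d!$ centralizes $H^\circ$. By Jordan's theorem this subgroup contains an abelian subgroup $B$ of index at most a constant $J(d)$. Then $H^\circ B$ is abelian and has index at most $d!J(d)$ in $H$. We take $\Gamma'$ to be the intersection of the finitely many subgroups of $\Gamma$ of index at most $d!J(d)$.
\end{proof}

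\begin{proposition}\label{prop:betti}
If $\Gamma$ is twist--finite, then $b_1(\Gamma')=b$ for every subgroup $\Gamma'$ of finite index. If $\Gamma$ has no non--abelian free subgroup and $b_1(\Gamma')=b$ for every normal subgroup of finite index, then $\Gamma$ is twist--finite.
\end{proposition}
\begin{proof}
The image of $H_1(\Gamma';\bZ)\to A$ has finite index. Hence $b_1(\Gamma')\ge b$, with equality exactly when the kernel $(N\cap\Gamma')/[\Gamma',\Gamma']$ is finite.

If this kernel is infinite, some $\gamma\in N\cap\Gamma'$ has infinite order in $H_1(\Gamma';\bZ)$. Every $z\in\bS^1$ is then the value at $\gamma$ of a character of $\Gamma'$, and so is an eigenvalue of $\gamma$ in an induced representation of dimension $[\Gamma:\Gamma']$. By Lemma \ref{lem:twist}, $\Gamma$ is not twist--finite.

For the second statement, fix $d$ and take $\Gamma'$ as in Lemma \ref{lem:jordan}. The restriction to $N$ of any representation of dimension $d$ factors through $N/[\Gamma',\Gamma']$. This group is finite, so Lemma \ref{lem:twist} applies.
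\end{proof}

We recover the finiteness theorem of Lubotzky and Magid \cite[Theorem 6.6]{LM} in the form we need.

\begin{corollary}\label{cor:nilp}
Finitely generated nilpotent groups are twist--finite.
\end{corollary}
\begin{proof}
If $\Gamma'$ is normal of finite index, then $\Gamma$ acts on $H_1(\Gamma';\bQ)$ unipotently and through a finite group, hence trivially. The coinvariants of this action are $H_1(\Gamma;\bQ)$, so $b_1(\Gamma')=b$.
\end{proof}

\begin{example}
Let $\Gamma=\bZ^n\rtimes_\alpha\bZ$. Every subgroup of finite index contains some $k\bZ^n\rtimes k\bZ$, whose first Betti number is $1+\dim\ker(\alpha^k-1)$. So $\Gamma$ is twist--finite if and only if no root of unity other than $1$ is an eigenvalue of $\alpha$. The same reasoning shows that $BS(1,n)=\bZ[1/n]\rtimes\bZ$ is twist--finite for $n\ge2$.
\end{example}

\section{The space of twists of a homomorphism}

In this section $\Gamma$ is any finitely generated group and $G$ is any compact Lie group.

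\begin{definition}
For $\rho\in\Hom(\Gamma,G)$ and a maximal torus $S$ of $Z(\rho)$, let
\[
T=T(\rho,S)=\{\rho\chi:\chi\in\Hom(A,S)\},\qquad X(\rho)=G^\circ\cdot T .
\]
We call $X(\rho)$ the \emph{block} of $\rho$. Let $M=\{g\in G^\circ:gSg^{-1}=S,\ g\cdot T=T\}$ and $W=M/S$.
\end{definition}

The block does not depend on $S$, because all choices are conjugate under $Z(\rho)^\circ$. The torus $S$ acts trivially on $T$, and $W$ acts on $T$ by affine maps, since $g\cdot(\rho\chi)=(g\cdot\rho)(g\cdot\chi)$.

\begin{lemma}\label{lem:partition}
For every $\rho'\in T$, the torus $S$ is maximal in $Z(\rho')$. The blocks partition $\Hom(\Gamma,G)$ into compact connected subsets.
\end{lemma}
\begin{proof}
A torus containing $S$ commutes with the values of $\chi$, so it lies in $Z(\rho\chi)$ if and only if it lies in $Z(\rho)$. This proves the first claim. It follows that $T(\rho',S)=T$, and hence that $X(\rho'')=X(\rho)$ for all $\rho''\in X(\rho)$. Finally, a block is a continuous image of $G^\circ\times S^b$.
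\end{proof}

\begin{lemma}\label{lem:finite}
The group $W$ is finite.
\end{lemma}
\begin{proof}
As $M$ is compact, it suffices to show that $M^\circ=S$. The connected group $M^\circ$ normalizes $S$, so it centralizes $S$. For $g\in M^\circ$ write $g\cdot\rho=\rho\chi_g$. Embed $G$ in $U(m)$ and let $E_\lambda\subset\bC^m$ be a weight space of $S$. Both $g$ and $\rho(\gamma)$ preserve $E_\lambda$, and taking determinants on it gives $\lambda(\chi_g(\gamma))^{\dim E_\lambda}=1$. By connectedness $\lambda(\chi_g(\gamma))=1$ for every weight $\lambda$, so $\chi_g$ is trivial. Thus $M^\circ$ is a connected subgroup of $Z(\rho)$ centralizing the maximal torus $S$, and $M^\circ=S$.
\end{proof}

Conjugation defines a surjective $G^\circ$--map from a closed manifold,
\[
\phi:G^\circ\times_MT=(G^\circ/S)\times_WT\longrightarrow X(\rho),\qquad[g,\rho']\mapsto g\cdot\rho' .
\]

\begin{theorem}\label{thm:block}
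\begin{enumerate}
\item For $\rho'\in T$ and $K=Z(\rho')^\circ$ we have $\phi^{-1}(\rho')\cong K/N_K(S)$.
\item The map $\phi$ induces a homeomorphism $T/W\cong X(\rho)/G^\circ$.
\item It induces an isomorphism $H^*(X(\rho);\bQ)\cong H^*(G^\circ/S\times T;\bQ)^W$.
\item It is a mod $p$ homology equivalence if and only if $p$ is prime to the order of the Weyl group of $Z(\rho')^\circ$ for every $\rho'\in T$.
\end{enumerate}
\end{theorem}

\begin{remark}
If $G$ is disconnected, the image of $X(\rho)$ in $\Rep(\Gamma,G)$ is $T/W'$, where $W'$ is defined like $W$ with $G$ in place of $G^\circ$. The proof is the same.
\end{remark}

\begin{proof}
Suppose that $g\cdot\rho''=\rho'$ with $\rho',\rho''\in T$ and $g\in G^\circ$. By Lemma \ref{lem:partition}, both $S$ and $gSg^{-1}$ are maximal tori of $K$. Choose $k\in K$ such that $h=k^{-1}g$ normalizes $S$. Since $h\cdot\rho''=\rho'$, the element $h$ carries $T=T(\rho'',S)$ onto $T(\rho',S)=T$. Therefore $h\in M$ and $[g,\rho'']=[k,\rho']$. So $K$ is transitive on $\phi^{-1}(\rho')$, and the stabilizer of $[1,\rho']$ is $K\cap M=N_K(S)$. This proves (1). It also shows that $T/W\to X(\rho)/G^\circ$ is a continuous bijection of compact Hausdorff spaces, which gives (2).

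By (1), equivariance and fact (a), all fibers of $\phi$ are $\bQ$--acyclic. They are $\bF_p$--acyclic if $p$ satisfies the condition in (4). The Vietoris--Begle theorem now gives (3) and one implication of (4).

Conversely, suppose that $p$ divides $|N_K(S)/S|$ for some $\rho'\in T$. By fact (b) there is an element $w\in N_K(S)$ of $p$--power order which is not in $S$. Since $K$ is connected, $k^{-1}wk\in S$ for some $k\in K$. The points $[1,\rho']$ and $[k,\rho']$ are both fixed by $w$ and have the same image under $\phi$. For any fixed point $[g,\rho'']$ we have $g^{-1}wg\in M$. As $S$ is open and normal in $M$, the condition $g^{-1}wg\in S$ defines an open and closed subset of the fixed set. This subset contains $[k,\rho']$ but not $[1,\rho']$. So the map induced by $\phi$ on $w$--fixed sets is not injective on $H_0(-;\bF_p)$. By Smith theory applied to the mapping cylinder \cite[Chapter III, \S7]{Br}, an equivariant mod $p$ homology equivalence of such spaces restricts to one on the fixed sets of any finite $p$--group. Hence $\phi$ is not a mod $p$ homology equivalence.
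\end{proof}

We now work out the blocks for unitary groups.

\begin{proposition}\label{prop:unitary}
The blocks of $\Hom(\Gamma,U(m))$ correspond to the formal sums $\sum_{j=1}^sl_j\tau_j$ of distinct twist classes with $l_j>0$ and $\sum l_j\dim\tau_j=m$. The block $X$ attached to such a sum consists of the representations with $l_j$ irreducible summands in $\tau_j$ for each $j$. Its rational cohomology, its moduli space, and the primes at which $\phi$ is a homology equivalence are as stated in Theorem B.
\end{proposition}
\begin{proof}
Write $\rho=U_1\oplus\dots\oplus U_l$ as an orthogonal sum of irreducibles. By Schur's lemma $Z(\rho)$ is a product of unitary groups whose ranks are the multiplicities in $\rho$. The torus $S=\bT^l$ acting by a scalar on each $U_i$ is maximal in it. Thus $T$ consists of the sums $\bigoplus U_i\otimes\chi_i$ with $\chi_i\in\hat A$. Isomorphic unitary representations are conjugate in $U(m)$, so the blocks are as claimed.

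Choose $V_j\in\tau_j$ and take $\rho=\bigoplus V_j^{\oplus l_j}$. Let $F_j=\{\chi\in\hat A:V_j\otimes\chi\cong V_j\}$. Taking determinants shows that $F_j$ is finite. An element of $M$ permutes the $l$ summands, as these are the weight spaces of $S$, and it respects their twist classes. This defines a homomorphism $W\to\prod\Sigma_{l_j}$, split by permutation matrices. By Schur's lemma its kernel is $\prod F_j^{l_j}$, acting on $T\cong\hat A^l$ by translation. Hence
\[
T/W=\prod_j(\hat A/F_j)^{l_j}/\Sigma_{l_j},\qquad\hat A/F_j\cong\bT^b .
\]
The kernel acts on $U(m)/S$ through right multiplication by the centralizer of $S$, which is connected. So it acts trivially on $H^*(U(m)/S\times T;\bQ)$, and the cohomology formula follows from Theorem \ref{thm:block}. Finally, the Weyl group of $Z(\rho')$ is a product of symmetric groups on at most $\max l_j$ letters for every $\rho'\in T$, and for $\rho'=\rho$ it is $\prod\Sigma_{l_j}$.
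\end{proof}

\section{The twist--finite case}

It remains to decide when the blocks are open. The idea is to factor a homomorphism near $\rho$, inside a unitary group, as a conjugate of $\rho$ times a small twist, and then to show that both factors lie in $G$.

\begin{theorem}\label{thm:open}
If $\Gamma$ is twist--finite and $G$ is a compact Lie group, then the blocks are the connected components of $\Hom(\Gamma,G)$.
\end{theorem}
\begin{proof}
By Lemma \ref{lem:partition} it suffices to show that blocks are open. For $G=U(m)$ this holds because they are closed and, by Proposition \ref{prop:unitary}, finite in number. In general, embed $G$ in $U(m)$ and let $\rho_k\to\rho$ in $\Hom(\Gamma,G)$. We must show that a subsequence lies in $X(\rho)$.

Let $S'$ be a maximal torus of the centralizer of $\rho$ in $U(m)$. By the unitary case, for large $k$ we have $\rho_k=u_k\cdot(\rho\chi_k)$ with $u_k\in U(m)$ and $\chi_k\in\Hom(A,S')$. After passing to a subsequence, $u_k\to u$ and $\chi_k\to\chi$, so that $u\cdot(\rho\chi)=\rho$. The torus $R=uS'u^{-1}$ therefore centralizes $\rho$. Put $g_k=u_ku^{-1}$. Since $A$ is free abelian, we can write $u\cdot(\chi^{-1}\chi_k)=\exp\xi_k$ with $\xi_k\in\Hom(A,\Lie R)$ tending to $0$. Then
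\begin{equation}\label{eq:factor}
\rho_k=g_k\cdot(\rho\exp\xi_k)=\sigma_k\exp\eta_k,\qquad g_k\to1,
\end{equation}
where $\sigma_k=g_k\cdot\rho$ and $\eta_k=\Ad(g_k)\xi_k$.

We claim that $\sigma_k(\Gamma)\subset G$ and $\eta_k(A)\subset\fg=\Lie G$ for large $k$. By fact (c), $G$ is the stabilizer of a vector $v$ in a complex representation $E$ of $U(m)$. Decompose $E=\bigoplus E_\lambda$ into weight spaces for $R$. Each is invariant under $\rho(\Gamma)$. By \eqref{eq:factor}, the vector $g_k^{-1}v$ is fixed by $\rho\exp\xi_k$. Its components $v_{k,\lambda}\in E_\lambda$ thus satisfy
\[
\rho(\gamma)v_{k,\lambda}=\lambda(\exp\xi_k(\gamma))^{-1}v_{k,\lambda}\qquad(\gamma\in\Gamma).
\]
Only finitely many one dimensional representations of $\Gamma$ occur in $E$ under $\rho$, and the characters $\lambda\circ\exp\xi_k$ tend to the trivial one. So for large $k$, the character $\lambda\circ\exp\xi_k$ is trivial whenever $v_{k,\lambda}\neq0$. As $\xi_k$ is small on a basis of $A$, this forces $d\lambda\circ\xi_k=0$. Hence $g_k^{-1}v$ is fixed by $\rho(\Gamma)$ and annihilated by $\xi_k(A)$, which proves the claim.

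The one--parameter subgroups $\exp(t\eta_k(a))$, for $a\in A$, now lie in $G$. They commute with each other and with $\sigma_k(\Gamma)$, so they lie in a maximal torus of the centralizer of $\sigma_k$ in $G$. Thus $\rho_k\in X(\sigma_k)$.

It remains to see that $\sigma_k\in G^\circ\cdot\rho$. Let $\mathfrak p$ be the orthogonal complement of $\fg$ in $\mathfrak u(m)$. Since $g_k\to1$, for large $k$ we can write $g_k=h_k\exp y_k$ with $h_k\in G^\circ$, $y_k\in\mathfrak p$ and $y_k\to0$. The inclusion $\sigma_k(\Gamma)\subset G$ says that $\rho(\Gamma)$ fixes the point $g_k^{-1}G=\exp(-y_k)G$ of $U(m)/G$. The map $y\mapsto\exp(y)G$ is $G$--equivariant and is injective on a small ball about $0$ in $\mathfrak p$. So $\Ad\rho(\Gamma)$ fixes $y_k$ for large $k$, and $\sigma_k=h_k\cdot\rho$. Therefore $\rho_k\in X(\rho)$.
\end{proof}

\begin{proof}[Proof of Theorems A and B]
For a twist--finite group, the conclusions of Theorem A follow from Theorem \ref{thm:open}, Lemma \ref{lem:finite} and Theorem \ref{thm:block}. Those of Theorem B follow from Proposition \ref{prop:unitary}, since $\prod(1-x^d)^{-a_d}$ counts formal sums of twist classes by dimension. Nilpotent groups are twist--finite by Corollary \ref{cor:nilp}.
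\end{proof}

\begin{proof}[Proof of Theorem C]
We have just shown that (i) implies (ii) and the conclusions of Theorems A and B. Each twist class of dimension $d$ gives a block of $\Hom(\Gamma,U(d))$, and this space has finitely many components. So (ii) implies (i). It also gives $i_d=a_d$, and hence (iii).

Assume (iii). Given a formal sum $C_1+\dots+C_l$ of components of the spaces $\Irr_d$, of total dimension $m$, consider the representations isomorphic to $U_1\oplus\dots\oplus U_l$ with $U_i\in C_i$. These sets are connected and partition $\Hom(\Gamma,U(m))$. Their number is the coefficient of $x^m$ in $\prod(1-x^d)^{-i_d}$. By (iii) each of them must be a component. So $\Irr_m$ is a union of components, and (iv) holds.

Assume (iv), and let $V_k\to V$ in $\Irr_d$. Write $V_k\otimes V^*=g_k\cdot\bigoplus_iU_{k,i}$ with $g_k\in U(d^2)$ and each $U_{k,i}$ irreducible. After passing to a subsequence, the number and dimensions of the summands are constant, $g_k$ converges, and $U_{k,i}\to U_i$. By (iv) the $U_i$ are irreducible. Their sum is isomorphic to $V\otimes V^*$, so one of them is the trivial representation. For this $i$ and large $k$, the summand $U_{k,i}$ is a character $\chi_k\in\hat A$. Then $\Hom_\Gamma(V\otimes\chi_k,V_k)\ne0$, so $V_k\cong V\otimes\chi_k$. We conclude that twist classes are open in the compact space $\Irr_d$, which gives (i).

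The statement about (v) is Proposition \ref{prop:betti}.
\end{proof}

For connected $G$ the components can be indexed by analogy with Theorem B. A \emph{Levi subgroup} $P\subset G$ is the centralizer of a torus; let $S_P$ be the identity component of its center. Call $\rho:\Gamma\to P$ \emph{irreducible} if its centralizer in $P$ has identity component $S_P$.

\begin{corollary}
If $\Gamma$ is twist--finite and $G$ is connected, then the components of $\Hom(\Gamma,G)$ correspond bijectively to the conjugacy classes of pairs $(P,T)$, where $P$ is a Levi subgroup and $T$ is a $\Hom(A,S_P)$--orbit of irreducible homomorphisms $\Gamma\to P$.
\end{corollary}
\begin{proof}
If $S$ is a maximal torus of $Z(\rho)$ and $P$ is its centralizer in $G$, then $\rho(\Gamma)\subset P$ and $(P\cap Z(\rho))^\circ=S$. So $S_P=S$ and $\rho$ is irreducible in $P$. Conversely, a Levi subgroup $P$ is the centralizer of $S_P$, so $S_P$ is maximal in $Z(\rho)$ when $\rho$ is irreducible in $P$. Thus the pairs $(P,T)$ correspond to the pairs $(S,T(\rho,S))$. By Lemma \ref{lem:partition} and the conjugacy of maximal tori, two of these define the same block exactly when they are conjugate.
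\end{proof}

For the orthogonal and symplectic groups there are again product formulas. Let $e_d$ be the number of orbits of $V\mapsto V^*$ on the twist classes of dimension $d$. Let $r_d$ and $q_d$ be the numbers of isomorphism classes of irreducible representations of complex dimension $d$ of real and of quaternionic type.

\begin{proposition}\label{prop:OSp}
If $\Gamma$ is twist--finite, then $r_d$ and $q_d$ are finite, and
\begin{align*}
\sum_{m\ge0}|\pi_0\Rep(\Gamma,O(m))|\,x^m&=\prod_{d\ge1}\frac{(1+x^d)^{r_d}}{(1-x^{2d})^{e_d}},\\
\sum_{m\ge0}|\pi_0\Rep(\Gamma,Sp(m))|\,x^{2m}&=\prod_{d\ge1}\frac{(1+x^d)^{q_d}}{(1-x^{2d})^{e_d}}.
\end{align*}
\end{proposition}
\begin{proof}
A homomorphism to $O(m)$ is determined up to conjugacy by its complexification $V$. Let $n_U$ be the multiplicity of an irreducible $U$ in $V$. The centralizer is a product with a factor $O(n_U)$ for each $U$ of real type, $Sp(n_U/2)$ for each $U$ of quaternionic type, and $U(n_U)$ for each pair $U\not\cong U^*$. So we can write $V=V_0\oplus\bigoplus_{i=1}^l(U_i\oplus U_i^*)$, where the $U_i$ are irreducible and $V_0$ contains once each $U$ of real type with $n_U$ odd. A maximal torus of the centralizer acts trivially on $V_0$ and by $(z_i,z_i^{-1})$ on $U_i\oplus U_i^*$. Moving in $T$ replaces the $U_i$ by arbitrary twists and leaves $V_0$ unchanged.

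By Theorem \ref{thm:open}, the components are therefore classified by a set of irreducibles of real type together with a formal sum of duality orbits of twist classes. All such data of total dimension $m$ occur. This gives the first formula, and $r_d$ is finite because $\Rep(\Gamma,O(d))$ has finitely many components. For $Sp(m)\subset U(2m)$, interchange the real and quaternionic types.
\end{proof}

\begin{example}
Let $\Gamma$ be a non--abelian central extension of $\bZ^n$ by $\bZ$. Then $N=\bZ$, and by Lemma \ref{lem:twist} a twist class is determined by the scalar by which a generator of $N$ acts. It is shown in \cite{AC} that the scalars which occur are the roots of unity, and that one of order $k$ gives an explicit dimension $\mu_k$. Hence $a_d=\sum_{\mu_k=d}\Phi(k)$, where $\Phi$ is Euler's function, and we recover the generating function of \cite[Theorem A]{AC}.
\end{example}

\begin{example}\label{ex:filiform}
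Let $\Gamma=\bZ^3\rtimes\bZ$, where the generator acts on a basis by $f_0\mapsto f_0+f_1$, $f_1\mapsto f_1+f_2$, $f_2\mapsto f_2$. The twist classes of such groups are studied in \cite{Ez}, and in this case they are easy to count. An irreducible representation of dimension $d$ is induced from a character of $\bZ^3\rtimes d\bZ$ whose restriction $(\theta_0,\theta_1,\theta_2)\in(\bR/\bZ)^3$ to $\bZ^3$ has an orbit of length $d$. Here $N=\langle f_1,f_2\rangle$, so the twist class records $\theta_2$ and the class of $\theta_1$ modulo $\theta_2$. The orbit length divides $d$ if and only if $d\theta_2=0$ and $d\theta_1+\binom d2\theta_2=0$. For $\theta_2$ of order $e$ dividing $d$, there are $d/e$ classes of solutions $\theta_1$. Thus $\sum_{e|d}a_e=\sum_{e|d}\Phi(e)d/e$, that is, $a_d=\sum_{e|d}\Phi(e)\Phi(d/e)$. The generating function in Theorem B begins
\[
1+x+3x^2+7x^3+15x^4+31x^5+63x^6+123x^7+\cdots .
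\]
\end{example}

We end this section with complex reductive groups. For the component of the trivial homomorphism the following is proved in \cite{BS} and \cite{FLS}.

\begin{corollary}
Let $\Gamma$ be nilpotent and $G$ connected, with complexification $G_\bC$. Each component $X_\bC$ of $\Hom(\Gamma,G_\bC)$ contains a unique block $X(\rho)$, and
\[
H^*(X_\bC;\bQ)\cong H^*(G_\bC/S_\bC\times S_\bC^b;\bQ)^W
\]
as mixed Hodge structures. In particular $X_\bC$ is of Hodge--Tate type. The corresponding component of $\Hom(\Gamma,G_\bC)/\!\!/G_\bC$ is homotopy equivalent to $T/W$.
\end{corollary}
\begin{proof}
Bergeron \cite{Be} proved that $\Hom(\Gamma,G_\bC)$ deformation retracts onto $\Hom(\Gamma,G)$, and $\Hom(\Gamma,G_\bC)/\!\!/G_\bC$ onto $\Rep(\Gamma,G)$. Let $T_\bC=\rho\Hom(A,S_\bC)\cong S_\bC^b$. Conjugation gives a $W$--invariant morphism of varieties $G_\bC/S_\bC\times T_\bC\to X_\bC$, and the inclusion of $G/S\times T$ in its source is a $W$--equivariant homotopy equivalence. The isomorphism and the last statement now follow from Theorem A. Finally, $G_\bC/S_\bC$ is obtained from the flag variety by taking an affine space bundle and then a principal torus bundle, so it is of Hodge--Tate type.
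\end{proof}

\section{The case of groups without free subgroups}

In this section $\Gamma$ has no non--abelian free subgroup and $G$ is a compact Lie group. If $\Gamma$ is not twist--finite, we must also deform $\rho$ along tori which it only normalizes. The resulting families can meet, so we need to record how they are glued together.

\begin{lemma}\label{lem:L}
There is a normal subgroup $L\subset\Gamma$ of finite index such that $\rho(L)$ lies in a torus for every $\rho:\Gamma\to G$.
\end{lemma}
\begin{proof}
Embed $G$ in $U(d)$ and take $\Gamma'$ as in Lemma \ref{lem:jordan}. Every $\rho|_{\Gamma'}$ factors through $B=H_1(\Gamma';\bZ)$. By Theorem A, $\Hom(B,G)$ is a finite union of blocks $G^\circ\cdot T(\rho_i,S_i)$. The closure $C_i$ of $\rho_i(B)S_i$ is a compact abelian group, and every homomorphism $B\to G$ lands in a conjugate of some $C_i$. If $k$ is a common multiple of the numbers $|C_i/C_i^\circ|$, we may take $L$ to be the preimage of $kB$ in $\Gamma'$.
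\end{proof}

Let $\mathcal D$ be the set of intersections of non--empty families of maximal tori of $G$. Such an intersection is the center of the closed connected subgroup generated by the family. Inside any torus of the family it is therefore the common kernel of a set of roots. So a maximal torus contains only finitely many members of $\mathcal D$, and there are finitely many conjugacy classes of chains $c=(D_0\subsetneq\dots\subsetneq D_p)$ in $\mathcal D$. Let $N_c\subset G$ be the common normalizer of the $D_i$. We topologize the set $\mathcal D_p$ of chains with $p+1$ terms as the disjoint union of the orbits $G/N_c$, and define
\[
Y_p=\{(c,\rho)\in\mathcal D_p\times\Hom(\Gamma,G):\rho(\Gamma)\subset N_c,\ \rho(L)\subset D_0\}.
\]
Omitting terms of a chain makes $Y_\bullet$ a semi--simplicial $G$--space, with $Y_p$ empty for large $p$.

Let $(c,\rho)\in Y_p$. Then $\Gamma$ acts on $D_0$ through $\rho$, and the crossed homomorphisms form a compact abelian Lie group $Z^1(\Gamma;D_0)$. We call the set $F=\{u\rho:u\in Z^1(\Gamma;D_0)^\circ\}$ a \emph{flat} for $c$. It is a principal homogeneous space for a torus. Let $H=\{g\in N_c:g\cdot F=F\}$.

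\begin{lemma}\label{lem:Yp}
There are finitely many conjugacy classes of pairs $(c,F)$ with $c\in\mathcal D_p$, and $Y_p$ is the disjoint union of the corresponding manifolds $G\times_HF$.
\end{lemma}
\begin{proof}
Fix $c$. A point $(c,\rho)\in Y_p$ determines $\sigma:\Gamma/L\to N_c/D_0$. As $\Gamma/L$ is finite, $\Hom(\Gamma/L,N_c/D_0)$ is a finite union of $N_c$--orbits. The lifts of $\sigma$ to homomorphisms $\Gamma\to N_c$ form the set $Z^1(\Gamma;D_0)\rho$, whose finitely many components are the flats lying over $\sigma$. The lemma follows, because a compact $G$--space mapping to an orbit is induced from its fiber.
\end{proof}

\begin{theorem}\label{thm:hocolim}
The projection $|Y_\bullet|\to\Hom(\Gamma,G)$ is a $G$--homotopy equivalence. In particular the components of $\Hom(\Gamma,G)$ correspond to those of the finite graph with vertex set $\pi_0Y_0$ and edge set $\pi_0Y_1$.
\end{theorem}
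\begin{proof}
Compact smooth $G$--manifolds and compact real algebraic $G$--sets are $G$--CW complexes \cite{Il}, \cite{PS}. So both spaces have the $G$--homotopy type of $G$--CW complexes. By the equivariant Whitehead theorem, it suffices to prove that the map on $J$--fixed sets is a homotopy equivalence for each closed subgroup $J\subset G$.

The space $|Y_\bullet|^J$ is built by attaching finitely many compact manifolds $Y_p^J\times\Delta^p$ along their boundaries, and $\Hom(\Gamma,G)^J$ is a compact real algebraic set. Both are therefore compact Euclidean neighborhood retracts. A surjection between such spaces with contractible fibers is cell--like, and hence is a homotopy equivalence \cite{La}.

Let $\rho$ be fixed by $J$. By Lemma \ref{lem:L} some maximal torus contains $\rho(L)$. Let $D(\rho)\in\mathcal D$ be the intersection of all that do. It is normalized by $J$, and also by $\rho(\Gamma)$ because $L$ is normal. The fiber over $\rho$ in $|Y_\bullet|^J$ is the realization of the space of chains of members of $\mathcal D$ which contain $\rho(L)$ and are normalized by $\rho(\Gamma)$ and $J$. Among these members $D(\rho)$ is the least. It is also isolated, since a conjugate of $D(\rho)$ containing $D(\rho)$ is equal to it. So the fiber is a cone with apex $D(\rho)$, and is contractible.
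\end{proof}

We now turn to cohomology. Fix a pair $(c,F)$ and $\rho\in F$, with $\sigma$ as above, and put $\fh=\Lie H$ and $\fd=\Lie D_0$. The group $H$ has finite index in the preimage in $N_c$ of the centralizer of $\sigma$. Hence $\fd\subset\fh$, and $\Ad\rho(\Gamma)$ preserves $\fh$ and acts trivially on $\fh/\fd$. The connected group $H^\circ$ centralizes the compact abelian group $D_0$. So the action of $\Gamma$ on $\fh$ factors through $\Gamma/L$, is independent of $\rho\in F$, and therefore commutes with $H$. Define
\begin{equation}\label{eq:A}
\mathcal A(c,F)=\Bigl[\Sym\bigl((\fh^*)^\Gamma\bigr)\otimes\Lambda\bigl(H^1(\Gamma;\fd)^*\bigr)\Bigr]^H,
\end{equation}
with symmetric generators in degree $2$ and exterior generators in degree $1$. If $c'$ is a face of $c$, then $F$ lies in a unique flat $F'$ for $c'$. We have $H\subset H'$ and $D_0\subset D_0'$, so there is a restriction map $\mathcal A(c',F')\to\mathcal A(c,F)$. Let
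\[
C^{p,*}=\Bigl(\prod_{(c,F),\ c\in\mathcal D_p}\mathcal A(c,F)\Bigr)^G ,
\]
a finite sum with one term for each conjugacy class of pairs. The alternating sum of the restriction maps makes each $C^{\bullet,q}$ a finite complex of finite dimensional vector spaces. Let $\bar C^{\bullet,q}$ be the subcomplex of polynomial degree zero.

\begin{theorem}\label{thm:coh}
There are isomorphisms $C^{\bullet,q}\cong H^q_G(Y_\bullet;\bR)$ and
\[
H^k_G(\Hom(\Gamma,G);\bR)\cong\bigoplus_{p+q=k}H^p(C^{\bullet,q}),\qquad
H^k(\Rep(\Gamma,G);\bR)\cong\bigoplus_{p+q=k}H^p(\bar C^{\bullet,q}).
\]
\end{theorem}
\begin{proof}
Write $\Omega_H(F)=(\Sym\fh^*\otimes\Omega(F))^H$ for the Cartan complex, which is a natural cochain model for real equivariant cohomology (see \cite{GS}). The translation invariant forms on $F$ are $\Lambda(Z^1(\Gamma;\fd)^*)$. The group $H$ acts on $F$ by affine maps, and $H^\circ$ acts by translations, with derivative
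\[
\delta:\fh\to Z^1(\Gamma;\fd),\qquad\delta(y)(\gamma)=y-\gamma y .
\]
The kernel of $\delta$ is $\fh^\Gamma$. Since $\fh=\fh^\Gamma+\fd$, its image is the space of coboundaries with values in $\fd$.

Filtering by polynomial degree shows that $(\Sym\fh^*\otimes\Lambda(Z^1(\Gamma;\fd)^*))^H$ is a quasi--isomorphic subcomplex of $\Omega_H(F)$. It consists of the $H$--invariants in the Koszul complex of $\delta^*$, whose cohomology is $\Sym(\operatorname{coker}\delta^*)\otimes\Lambda(\ker\delta^*)$. Now $\ker\delta^*=H^1(\Gamma;\fd)^*$, and $(\fh^*)^\Gamma$ maps isomorphically onto $\operatorname{coker}\delta^*=(\fh^\Gamma)^*$. Hence $\mathcal A(c,F)$, with zero differential, is a quasi--isomorphic subcomplex of $\Omega_H(F)$.

The restriction $\Omega_G(G\times_HF)\to\Omega_H(F)$ is a quasi--isomorphism as well. By Lemma \ref{lem:Yp} we obtain quasi--isomorphisms
\[
\Omega_G(Y_p)\longrightarrow\Bigl(\prod_{(c,F),\ c\in\mathcal D_p}\Omega_H(F)\Bigr)^G\longleftarrow C^{p,*}.
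\]
They commute with the coface maps, because the inclusions $F\subset F'$ are affine and the inclusions $\fh\subset\fh'$ are $\Gamma$--equivariant. The total complex on the left computes $H_G^*(|Y_\bullet|;\bR)$, and the one on the right is the direct sum of the shifted complexes $C^{\bullet,q}$. Together with Theorem \ref{thm:hocolim}, this proves the first two isomorphisms.

For the third, Theorem \ref{thm:hocolim} gives $\Rep(\Gamma,G)\simeq|Y_\bullet/G|$, and $Y_p/G$ is the disjoint union of the spaces $F/H$. We repeat the argument with basic forms, which compute the real cohomology of orbit spaces, in place of Cartan complexes. The quotient $F/H^\circ$ is a torus with tangent space $H^1(\Gamma;\fd)$. So the translation invariant basic forms $\Lambda(H^1(\Gamma;\fd)^*)^H$ map isomorphically onto $H^*(F/H;\bR)$, and they make up $\bar C^{p,*}$.
\end{proof}

Theorem D is the combination of Lemmas \ref{lem:L} and \ref{lem:Yp} with Theorems \ref{thm:hocolim} and \ref{thm:coh}.

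\begin{example}
Let $\Gamma=\langle x,y:yxy^{-1}=x^{-1}\rangle$ be the Klein bottle group and $G=SU(2)$. We may take $L=\langle x,y^2\rangle$. Up to conjugacy, $\mathcal D$ consists of the center $Z$ and a maximal torus $R$.

For the chain $(Z)$ there are six classes of flats, all points, with $\rho(x)=\pm1$ and $\rho(y)$ central or of order four. For $(R)$ there are two circles, with $\rho(x)=\pm1$ and $\rho(y)\in R$, and one $2$--torus, with $\rho(x)\in R$ and $\rho(y)\notin R$. For $(Z\subset R)$ there are eight classes. Six join the points to the circles, and two join the points with $\rho(y)$ of order four to the $2$--torus. The graph is a tree, so $\Hom(\Gamma,G)$ is connected.

For $q>0$, the terms of $C^{0,q}$ belonging to the six points map isomorphically onto $C^{1,q}$. Each circle contributes $H^q_G(G;\bR)$, and the $2$--torus contributes nothing. The equivariant Poincar\'e series is therefore
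\[
\frac{2(1+t^3)}{1-t^4}-1=\frac{1+2t^3+t^4}{1-t^4}.
\]
\end{example}

Although Theorem \ref{thm:hocolim} holds integrally, the splitting in Theorem \ref{thm:coh} uses real coefficients. We do not obtain closed formulas for the torsion in the cohomology of these spaces.

\end{document}
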